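# The optimal makespan of random jobs on many unrelated machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We assign $n$ jobs to $m$ unrelated machines. The processing times are i.i.d., with a density equivalent to $dt^{d-1}$ at the origin. As $n$ and $m$ tend to infinity in an arbitrary way, we determine the optimal makespan up to $o(m^{-1/d})$, an error negligible compared with the length of a single job. It is the larger of two quantities: the longest of the best processing times, and the smallest possible average load increased by an explicit multiple of $m^{-1/d}$. When the first one dominates, the formula is exact with high probability. For exponential times we deduce the limit law across a phase transition at $n\approx m\log m$. We also show that the known approximation ratio $4$ of the greedy schedule is sharp.

*AMS subject classifications.* Primary 60C05, 60F05; secondary 90B35, 90C27.

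*Key words.* Unrelated machines, makespan, probabilistic analysis, phase transition, absorption.

## 1. Introduction

Consider $n$ jobs and $m$ machines, and let $p_{ij}$ be the time that machine $i$ needs for job $j$. A *schedule* is a map $\varphi$ from jobs to machines, and the *load* of machine $i$ is $\sum_{j:\varphi(j)=i}p_{ij}$. The optimal makespan is
$$\rho=\min_\varphi\max_{1\le i\le m}\sum_{j:\varphi(j)=i}p_{ij}.$$
It is the time needed to complete a batch of tasks on heterogeneous processors, or the smallest possible burden of the worst-off agent in a division of chores. In the worst case, $\rho$ can be approximated in polynomial time within a factor $2$, and any factor below $3/2$ is NP-hard (Lenstra, Shmoys and Tardos [8]). We study the average case, in which the $p_{ij}$ are independent with a common distribution function $F$.

Our benchmark is the *greedy* schedule, which puts each job on its fastest machine. Denote its makespan by $\bar\rho$, and set
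$$M=\max_{j}\min_i p_{ij},\qquad A=\frac1m\sum_{j=1}^n\min_i p_{ij},\qquad \mu=\frac nm .$$
Clearly
$$\max\{M,A\}\le\rho\le\bar\rho. \tag{1.1}$$

The case of a fixed number of machines is well understood. Piersma and Romeijn [10] proved that $\rho/n$ converges and analyzed the deviations from the limit, and Dyer and Frieze [4] treated the related generalized assignment problem. Much less is known when $m$ grows. The lower bound in (1.1) then serves as a substitute for $\rho$, as in Chawla, Hartline, Malec and Sivan [3] and in Giannakopoulos and Kyropoulou [6], who point to the lack of a formula for the optimum as a source of difficulty. It is proved in [6] that $\mathrm E\bar\rho\le4\,\mathrm E\rho$ for exponential or uniform times and $n\ge m$. For the max-min counterpart of the problem, Glazner and Leshem [7] found the leading term when either $m$ or $n/m$ is a fixed integer. To our knowledge, even the leading term of $\rho$ was unknown for $n$ of order $m\log m$, and the second-order term was unknown whenever $m\to\infty$.

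We assume that $F$ has a density $f$ on $(0,\infty)$ and that, for some $d>0$ and $\alpha>0$,
$$f\text{ is continuous near }0\quad\text{and}\quad f(t)\sim d\,t^{d-1}\text{ as }t\downarrow0, \tag{1.2}$$
$$f\text{ is bounded on }[t,\infty)\text{ for every }t>0,\quad\text{and}\quad\mathrm E\,p_{11}^\alpha<\infty. \tag{1.3}$$
The constant in (1.2) only fixes the unit of time. The uniform and exponential laws have $d=1$. The best processing time of a typical job is of order $m^{-1/d}$. Set
$$\kappa=\frac{\Gamma(1+2/d)}{2(d+1)\,\Gamma(1+1/d)},$$
so that $\kappa=1/2$ when $d=1$. All limits are taken along an arbitrary sequence with $n\to\infty$ and $m\to\infty$, and w.h.p. means with probability tending to $1$.

**Theorem 1.1.** *Assume (1.2) and (1.3). For every $\varepsilon>0$, w.h.p.,*
$$\max\{M,\ A+(\kappa-\varepsilon)m^{-1/d}\}\le\rho\le\max\{M,\ A+(\kappa+\varepsilon)m^{-1/d}\}.$$

There are thus two phases, separated by $\mu\sim(\log n)^{1/d}/\Gamma(1+1/d)$. Below this threshold, $\rho$ is exactly the best processing time of one job. Above it, the greedy loads differ by about $\sqrt\mu$ job lengths, yet equalizing them costs each machine only a fixed fraction of one job length. This precision is out of reach of the rounding procedure of [8], which may add a whole job to a load.

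For exponential times the transition can be described explicitly. Let $Z$ be a Gumbel random variable, $\mathrm P(Z\le t)=\exp(-e^{-t})$.

**Theorem 1.2.** *Assume $F(t)=1-e^{-t}$.*

(i) *If $\mu-\log n\to c\in[-\infty,\infty)$, then*
$$m\rho-\log n\xrightarrow{d}\max\{Z,\ c+\tfrac12\}\qquad\text{and}\qquad \mathrm P(\rho=M)\to1-\exp(-e^{-c-1/2}).$$

(ii) *If $\mu-\log n\to\infty$ and $n=o(m^2)$, then $m\rho-\mu\to1/2$ in probability.*

(iii) *If $\liminf n/m^2>0$, then $m\,n^{-1/2}(m\rho-\mu-\frac12)$ converges in distribution to a standard Gaussian variable.*

The last result compares the two schedules. Its extra hypothesis holds for the uniform and exponential laws, and whenever $d=1$ and the hazard rate is nondecreasing.

**Theorem 1.3.** *Assume (1.2) with $d=1$, (1.3), and $F(t)\ge1-e^{-t}$ for all $t\geq 0$. Let $n\ge m$ and $\mu/\log m\to\lambda\in[0,\infty]$. Then $\bar\rho/\rho$ converges in probability, and $\mathrm E\bar\rho/\mathrm E\rho$ converges, to*
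$$\psi(\lambda)=\frac{(1+\sqrt\lambda)^2}{\max\{1,\lambda\}},\qquad\text{with }\psi(\infty)=1 .$$

The greedy schedule is the allocation of the Vickrey–Clarke–Groves mechanism. Since $\psi(1)=4$, the bound of [6] cannot be improved, and it is attained at the phase transition.

The lower bound in Theorem 1.1 comes from weights on the machines, that is, from the dual of the usual linear relaxation. For the upper bound we first move jobs that are almost indifferent between two machines. Bordenave and Torrisi [2] used such moves to equalize three loads at a small cost; here that cost is the term $\kappa$ and must be computed exactly. We then smooth the loads by rounds that send excess work to second choices, much as in the procedure of Bender, Kuszmaul, Shi and Silver [1] for unit balls. Finally, the atypical machines and the long jobs are handled by a structure set aside in advance, in the spirit of the absorbing method of Rödl, Ruciński and Szemerédi [11].

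Section 2 describes the greedy schedule and defines the weights. Theorem 1.1 is proved in Section 3, and Theorems 1.2 and 1.3 in Section 4. Section 5 discusses the scope of the method. The proofs of three technical lemmas are gathered in the Appendix.

## 2. Properties of the greedy schedule

We denote by $c$ and $C$ positive constants that do not depend on $n$ or $m$. Two classical inequalities will be used for independent centered variables $\zeta_j$ with total variance $V$. Rosenthal's inequality states that $\mathrm E|\sum\zeta_j|^k\le C_k(V^{k/2}+\sum\mathrm E|\zeta_j|^k)$ for $k\ge2$. Bernstein's inequality states that, if $|\zeta_j|\le z$, then $\mathrm P(|\sum\zeta_j|>t)\le2\exp(-ct^2/(V+zt))$.

### 2.1. A change of variables

Set $\beta=1/d$. **In Sections 2–4 and in the Appendix, all times are multiplied by $m^\beta$.** We write $q_{ij}=m^\beta p_{ij}$ and keep the letters $\rho,\bar\rho,M,A$ for the rescaled quantities.

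The variables $x_{ij}=-m\log(1-F(p_{ij}))$ are independent and exponential with mean $m$. Almost surely $q_{ij}=g(x_{ij})$, where
$$g(x)=m^\beta G(x/m),\qquad G(t)=\inf\{y:F(y)\ge1-e^{-t}\}.$$
By (1.2), $G$ is $C^1$ to the right of $0$, with $G(t)\sim t^\beta$ and $G'(t)\sim\beta t^{\beta-1}$. Markov's inequality gives $G(t)^\alpha\le e^t\,\mathrm Ep_{11}^\alpha$. Therefore
$$g(x)\sim x^\beta\ \text{ and }\ g'(x)\sim\beta x^{\beta-1}\quad\text{uniformly on }(0,x_m],\text{ if }x_m=o(m), \tag{2.1}$$
$$g(x)\le Cx^\beta e^{x/(\alpha m)}\quad\text{for all }x>0. \tag{2.2}$$

Each job ranks the machines by speed. The rankings are independent uniform permutations, and they are independent of the ordered processing times. Let $\sigma_j$ and $\sigma'_j$ be the fastest and second fastest machines for job $j$. Let $X_j$ and $X_j+\Delta_j$ be the corresponding values of $x_{ij}$, and put $Y_j=g(X_j)$. Then $X_j$ and $\Delta_j$ are independent exponential variables with rates $1$ and $(m-1)/m$. The fifth smallest value $x_j^{(5)}$ is a binomial order statistic, and satisfies
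$$\mathrm P(x^{(5)}_j>t)\le5(1+t)^4e^{-t(1-4/m)}. \tag{2.3}$$

By (2.1), (2.2) and dominated convergence, $\mathrm EY_j^k\to\Gamma(1+k\beta)$ for every $k$. Also $M=g(\max_jX_j)\to\infty$ in probability, and
$$A=(\Gamma(1+\beta)+o_{\mathrm P}(1))\,\mu,\qquad M=(1+o_{\mathrm P}(1))(\log n)^\beta\ \text{ if }\log n=o(m). \tag{2.4}$$

### 2.2. Weights on the machines

Suppose that $\mu\to\infty$. An event attached to a machine is called *rare* if, for every $K$, its probability is $O(\mu^{-K})$ uniformly over the machines.

Let $h=h_m$ be a measurable function such that
$$0\le h(x)\le C(1+x)^Ce^{Cx/m},\qquad v:=\mathrm Eh(X_1)\ \text{ has a positive limit}. \tag{2.5}$$
Two different choices of $h$ will be made. Define
$$\xi_i=\sum_jY_j\Big(\mathbf 1\{\sigma_j=i\}-\frac1m\Big),\qquad V_i=\sum_{j:\sigma_j=i}h(X_j).$$
The greedy load of machine $i$ is $A+\xi_i$, and $\sum_i\xi_i=0$. By Rosenthal's inequality, for every $k\ge2$,
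$$\mathrm E|\xi_i|^k+\mathrm E|V_i-\mu v|^k=O(\mu^{k/2}). \tag{2.6}$$
Call machine $i$ *regular* if both $|\xi_i|$ and $|V_i-\mu v|$ are at most $\mu^{0.51}$. By (2.6), irregularity is rare. Set
$$u_i=\frac{\xi_i}{\mu v}\,\mathbf 1\{i\text{ is regular}\},\qquad\text{so that}\quad|u_i|\le u_*:=\mu^{-0.49}/v.$$
All these variables are measurable with respect to the $\sigma$-field $\mathcal F$ generated by the pairs $(\sigma_j,X_j)$.

**Lemma 2.1.** *Assume $\mu\to\infty$ and (2.5), and put $\gamma=\Gamma(1+2\beta)$. Then*
$$\frac1m\sum_iu_i\xi_i=\frac\gamma v+o_{\mathrm P}(1),\qquad\frac1{m^2}\sum_{i,k}V_i\,(u_i-u_k)_+^2\le\frac\gamma v+o_{\mathrm P}(1).$$

The proof is in the Appendix. The constant of Theorem 1.1 will appear in the form
$$\kappa=\frac{\beta\gamma}{2\,\Gamma(2+\beta)}. \tag{2.7}$$

## 3. Proof of Theorem 1.1

It suffices to argue along subsequences, so we may treat different regimes of $(n,m)$ separately.

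### 3.1. The lower bound

We know that $\rho\ge M$. If $\mu$ is bounded, then $M>A+\kappa$ w.h.p. So assume $\mu\to\infty$.

Fix $\eta\in(0,1)$. Let $f_m(t)=m^{-\beta}f(tm^{-\beta})$ be the density of $q_{ij}$, and take
$$h(x)=\beta\,m\,e^{x/m}g(x)^2\sup\{f_m(t):g(x)\le t\le(1+\eta)g(x)\}.$$
We check (2.5). For $x\le m$, $g(x)$ is of order $x^\beta$ and $mf_m(t)\le Ct^{d-1}$ in the range of the supremum, so $h(x)\le Cx^{1+\beta}$. For $x>m$, (1.3) gives $h(x)\le Cxe^{x/m}g(x)^2$, and (2.2) applies. Moreover $h(x)\to c_\eta x^{1+\beta}$ pointwise, with $c_\eta=\max\{1,(1+\eta)^{d-1}\}$. Hence (2.5) holds and $v\to c_\eta\Gamma(2+\beta)$.

Put $w_i=1+\beta u_i=1+o(1)$ and
$$R_j=w_{\sigma_j}Y_j-\min_kw_kq_{kj}\ge0.$$
The makespan of any schedule is at least the $w$-weighted average of its loads. Thus
$$\rho\sum_iw_i\ge\sum_j\min_kw_kq_{kj}=\sum_iw_i(A+\xi_i)-\sum_jR_j,$$
that is,
$$(\rho-A)\sum_iw_i\ge\beta\sum_iu_i\xi_i-\sum_jR_j. \tag{3.1}$$

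Given $\mathcal F$, the times $q_{kj}$ with $k\neq\sigma_j$ are independent, with density $e^{X_j/m}f_m(t)$ on $t>Y_j$. For large $\mu$ all the ratios $w_i/w_k$ are at most $1+\eta$. Integrating over $Y_j<t<Y_jw_i/w_k$, we get on $\{\sigma_j=i\}$
$$\mathrm E[(w_iY_j-w_kq_{kj})_+\mid\mathcal F]\le\frac{(w_i-w_k)_+^2}{2w_k}\cdot\frac{h(X_j)}{\beta m}=(1+o(1))\frac\beta{2m}h(X_j)(u_i-u_k)_+^2 .$$
Summing over $k$ and $j$ and using Lemma 2.1,
$$\frac1m\sum_j\mathrm E[R_j\mid\mathcal F]\le\frac{\beta\gamma}{2v}+o_{\mathrm P}(1).$$
Given $\mathcal F$, the $R_j$ are independent, and $R_j\le2\beta u_*Y_j$. So the conditional variance of $\sum_jR_j$ is at most $Cu_*^3\sum_jY_jh(X_j)$, whose expectation is $O(n\mu^{-1.47})=o(m)$. By Chebyshev's inequality, (3.1) and Lemma 2.1,
$$\rho-A\ge\frac{\beta\gamma}v-\frac{\beta\gamma}{2v}-o_{\mathrm P}(1)=\frac\kappa{c_\eta}-o_{\mathrm P}(1).$$
Since $c_\eta\to1$ as $\eta\to0$, the lower bound follows. $\square$

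### 3.2. The upper bound

The main ingredient is the following proposition, which we prove in Section 3.3.

**Proposition 3.1.** *Assume $\mu\to\infty$ and let $\varepsilon>0$. There are a constant $H$, with $H^\beta\ge2$, and a schedule $\varphi$ such that:*

(i) *$\varphi(j)\in\{\sigma_j,\sigma_j'\}$ for all $j$, and $\varphi(j)=\sigma_j$ if $X_j>H$;*

(ii) *for every $K$, w.h.p. at most $m\mu^{-K}$ machines have a load larger than $A+\kappa+\varepsilon$.*

To repair the exceptional machines we need two lemmas on random matchings. The second is a variant of a theorem of Erdős and Rényi [5]. Both are proved in the Appendix.

**Lemma 3.2.** *There is an absolute constant $c_*>0$ with the following property. Let $r\in\{3,5\}$ and $1\le\nu=o(m)$. Consider at most $\nu m$ random lists of length $r$ with entries in $\{1,\dots,m\}$. Suppose that each entry, given all the preceding ones, takes any prescribed value with probability at most $2/m$. Then, w.h.p., for all $k\le c_*m/\nu$:*

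(i) *any $k$ lists contain at least $(r-2)k$ distinct values;*

(ii) *if at least three positions are marked in each of $k$ lists, in any way, one can choose a marked position in each of them so that the $k$ chosen values are distinct.*

**Lemma 3.3.** *Let $n\le m^{3/2}$ and $\nu=\max\{1,\mu\}$. W.h.p., every set of at most $c_*m/\nu$ jobs can be placed on distinct machines, each job being on one of its five fastest machines and taking time at most $M$.*

We prove that w.h.p.
$$\rho\le T:=\max\{M,\ A+\kappa+3\varepsilon\}.$$
Put $\omega=1/(2d+4)$. If $n\le c_*m$, the claim follows from Lemma 3.3. If $n\ge m^{1+\omega}$, it follows from Proposition 3.1 with $K>1/\omega$. From now on, $c_*m\le n\le m^{1+\omega}$. We proceed in four steps.

#### Step 1: A reserve of machines

Set $a=\min\{1,d\}/3$ and
$$N=\max\Big\{n,\Big\lceil\frac{m(\log m)^\beta}{2\Gamma(1+\beta)}\Big\rceil\Big\},\qquad\tau=\frac Nm,\qquad\delta=\tau^{-\max\{1,d\}-a},\qquad L=\tau^a .$$
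Then $\tau\to\infty$ and $\tau\le2m^\omega$, and therefore
$$\log m=O(\tau^d),\quad\tau^d=o(m),\quad\delta\tau\to0,\quad\delta\tau^d\to0,\quad L/\delta^2=o(m). \tag{3.2}$$
Call a random set *small* if, for every $K$, w.h.p. it has at most $m\tau^{-K}$ elements.

Add $N-n$ independent *dummy* jobs to the $n$ *real* ones. The first $m_0=\lfloor\delta m\rfloor$ machines form the *reserve*, and the other $m'=m-m_0$ are the *main* machines. Let $Y_j'$ be the best time of job $j$ on the main machines, and let $X_j'$ be the standard exponential variable associated with it in the instance made of these machines. Put
$$A'=\frac1{m'}\sum_{j\le N}Y_j',\qquad M'=\max_{j\le n}Y_j'.$$

Given the times on the main machines, the probability that some reserve machine does job $j$ faster than $Y_j'$ is at most $m_0X_j'/m'$. Applied to the job that attains $M'$, this gives $\mathrm P(M'\ne M)=O(\delta\log n)\to0$. It also gives $\mathrm E(Y_j'-Y_j)=O(\delta)$.

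If $N=n$, it follows that $\mathrm E|A'-A|=O(\delta\tau)\to0$. If $N>n$, then (2.4) shows that $A'=(\frac12+o_{\mathrm P}(1))(\log m)^\beta$, while $M=(1+o_{\mathrm P}(1))(\log m)^\beta$. In both cases, w.h.p.,
$$T\ge\max\{M',\ A'+\kappa+2\varepsilon,\ \tfrac12\Gamma(1+\beta)\tau\}. \tag{3.3}$$

Apply Proposition 3.1 to the $N$ jobs and the main machines, and let $\varphi$ be the resulting schedule. The time scale of that instance differs from ours by the factor $(m/m')^\beta\to1$. Hence the set of main machines with load above $A'+\kappa+2\varepsilon$ is small.

#### Step 2: Jobs that can be moved to the reserve

Say that a job $j$, real or dummy, is a *spare job* of the main machine $i$ if three conditions hold:

- $i$ is its fastest main machine;
- $H<X_j'\le2H$;
- its best time on the reserve is at most $\frac12\Gamma(1+\beta)\tau$.

By Proposition 3.1(i) and (2.1), such a job is placed on $i$ by $\varphi$ and takes time at least $1$ there.

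The third condition is independent of the first two. By (1.2) and (3.2), its probability is of order $\delta\tau^d$. So the number of spare jobs of $i$ is binomial, with a mean of order $\delta\tau^{d+1}=L^2$. It is at least $3\lceil L\rceil$, except with probability at most $e^{-cL^2}$.

Let $B$ be the set of main machines that have load above $A'+\kappa+2\varepsilon$ or fewer than $3\lceil L\rceil$ spare jobs. The set $B$ is small.

On every main machine outside $B$, form $\lceil L\rceil$ disjoint triples of spare jobs, in the order of their indices. To each triple attach the list of the fastest reserve machines of its three jobs. The triples depend only on the times on the main machines and on the values of the best reserve times. Given these, the entries of the lists are independent and uniform on the reserve. So Lemma 3.2 applies with $r=3$, with $m_0$ in place of $m$, and with $\nu=m\lceil L\rceil/m_0$, which is $o(m_0)$ by (3.2). W.h.p.:

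$(*)$ From any family of at most $c_*m_0/\nu$ triples, one job per triple can be moved to the reserve, these jobs going to distinct machines.

#### Step 3: A closed set of exceptional machines

The *list* of a real job now means its five fastest main machines. Lemmas 3.2 and 3.3 apply to these lists, with $m'$ in place of $m$ and $\nu=\max\{1,n/m'\}$.

Call a real job *long* if its time on the fifth machine of its list exceeds $L$. By (2.2) and (2.3), each moment of that time is bounded. So the set $U_0$ of long jobs is small. Let $S_0$ be the union of $B$ and of the lists of the long jobs. It is small too.

We enlarge these sets by a closure argument that is standard for sparse random graphs (see, e.g., Łuczak [9]). Start from $(U,S)=(U_0,S_0)$. As long as some real job outside $U$ has at most two machines of its list outside $S$, add that job to $U$ and its list to $S$.

After $k$ additions, the lists of the $k$ added jobs lie in a set of at most $|S_0|+2k$ machines. For $k=|S_0|+1$ this number is less than $3k$, which contradicts Lemma 3.2(i). Hence w.h.p. the process stops after at most $|S_0|$ additions. The final sets $U$ and $S$ are small, and they have two properties:

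- the list of every job of $U$ is contained in $S$;
- every real job outside $U$ has at least three machines of its list outside $S$, and takes time at most $L$ on each of them.

Let $W$ be the set of real jobs outside $U$ that $\varphi$ places on $S$. The number of jobs having a given machine among their two fastest main machines is binomial with parameters $N$ and $2/m'$. By Chernoff's bound and (3.2), w.h.p. it is at most $C(\tau+\log m)=O(\tau^{1+d})$ for all machines. Thus $W$ is small.

#### Step 4: End of the proof

The size limits in $(*)$ and in Lemmas 3.2 and 3.3 are all at least $m\tau^{-K}$ for some fixed $K$. So w.h.p. we can modify $\varphi$ as follows.

1. Empty the machines of $S$ and discard the dummy jobs found there. By Proposition 3.1(i), this removes all the jobs of $U$. The real jobs now unplaced are exactly those of $U\cup W$.
2. By Lemma 3.3, place the jobs of $U$ on distinct machines of their lists, hence of $S$, each taking time at most $M'$.
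3. By Lemma 3.2(ii), place the jobs of $W$ on distinct main machines outside $S$, each taking time at most $L$.
4. The machines used in operation 3 are outside $B$, and they carry $\lceil L\rceil|W|$ triples in all. By $(*)$, move one job from each of these triples to the reserve, using distinct reserve machines.

A machine of $S$ now has load at most $M'$. A main machine outside $S$ either is untouched, or has gained at most $L$ and lost at least $\lceil L\rceil$. Its load is therefore at most $A'+\kappa+2\varepsilon$. A reserve machine has load at most $\frac12\Gamma(1+\beta)\tau$. We delete the remaining dummy jobs, and (3.3) gives $\rho\le T$. $\square$

### 3.3. Proof of Proposition 3.1

We start from the greedy schedule and move some jobs from $\sigma_j$ to $\sigma_j'$. The first step accounts for the whole cost $\kappa$. The second removes the remaining imbalance at a negligible cost.

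#### Step 1: Moving almost indifferent jobs

Let $I=[1/H,H]$ and $h(x)=x\,g(x)\mathbf 1\{x\in I\}$. Then (2.5) holds, with $v\to\int_Ix^{1+\beta}e^{-x}dx$. By (2.7), we can fix $H$, with $H^\beta\ge2$, so large that $\lim\beta\gamma/(2v)<\kappa+\varepsilon/4$. Move job $j$ to $\sigma'_j$ if
$$X_j\in I\quad\text{and}\quad\Delta_j\le X_j(u_{\sigma_j}-u_{\sigma_j'}).$$

Given $\mathcal F$, the jobs move independently. Suppose that $\sigma_j=i$ and $X_j\in I$, and put $t=X_j(u_i-u_k)_+=O(u_*)$ for $k\ne i$. Then
$$\mathrm P(j\text{ moves to }k\mid\mathcal F)=\frac{1-e^{-t(m-1)/m}}{m-1}=\frac tm(1+O(u_*)), \tag{3.4}$$
$$\mathrm E[\Delta_j\mathbf 1\{j\text{ moves to }k\}\mid\mathcal F]\le\frac{t^2}{2m}. \tag{3.5}$$
By (2.1), a move increases the time of the job by
$$g(X_j+\Delta_j)-g(X_j)=(1+o(1))\,\beta\,\frac{Y_j}{X_j}\,\Delta_j=O(u_*). \tag{3.6}$$

Let $D$ be the increase in the sum of the loads. By (3.5), (3.6) and Lemma 2.1,
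$$\mathrm E[D\mid\mathcal F]\le(1+o(1))\frac\beta{2m}\sum_{i,k}V_i(u_i-u_k)_+^2\le m\Big(\frac{\beta\gamma}{2v}+o_{\mathrm P}(1)\Big).$$
The conditional variance of $D$ is at most $Cu_*\mathrm E[D\mid\mathcal F]$. Hence
$$D\le m(\kappa+\varepsilon/2)\quad\text{w.h.p.} \tag{3.7}$$

We turn to the individual loads. By (2.6) and Minkowski's inequality, the event $m^{-1}\sum_k|V_k-\mu v|\le\mu^{0.51}$ fails with probability $O(\mu^{-K})$ for every $K$. Suppose that it holds, let $i$ be regular, and put $\bar u=m^{-1}\sum_ku_k$. By (3.4) and (3.6), the conditional mean of the change in the load of $i$ is
$$\frac{1+O(u_*)}m\sum_kV_k(u_k-u_i)_+-\frac{1+O(u_*)}m\sum_kV_i(u_i-u_k)_+=\mu v(\bar u-u_i)+O(\mu^{0.02}).$$
Since $\mu vu_i=\xi_i$, the new load has conditional mean $\Lambda_0+O(\mu^{0.02})$, where $\Lambda_0=A+\mu v\bar u$ does not depend on $i$.

The change is a sum of conditionally independent bounded terms, with total variance $O(\mu u_*)=O(\mu^{0.51})$. By Bernstein's inequality, the new load $\ell_i^0$ satisfies:
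$$\text{the event }|\ell_i^0-\Lambda_0|>\mu^{1/3}\text{ is rare.} \tag{3.8}$$

#### Step 2: Smoothing with short jobs

Define $s$, $z$ and $\zeta>0$ by
$$s^{1+\beta}=\mu^{-1/12},\qquad z=s^\beta=\mu^{-\zeta}.$$
Note that $s\ge\mu^{-1/12}$ and $\zeta<1/12$. Put $b_t=\mu^{1/3-t\zeta/4}$, and let $t_*$ be the least integer larger than $4/(3\zeta)$. Then $b_t\ge1$ for $t<t_*$, and $b_{t_*}\to0$.

Call job $j$ *short* if $s\le X_j\le2s$ and $\Delta_j\le\mu^{-1/2}$. By (2.1), a short job has $z/2\le Y_j\le Cz$, and moving it to $\sigma_j'$ multiplies its time by $1+O(\mu^{-5/12})$. Since $2s<1/H$ for large $\mu$, Step 1 did not use the second choices of the short jobs.

Split the short jobs into classes $0,\dots,t_*-1$ according to $j$ modulo $t_*$. The number of short jobs of class $t$ with $\sigma_j=i$ is binomial, with a mean of order $s\mu^{1/2}$. Their total time is therefore at least $c\mu^{5/12}>2b_0$, except on a rare event.

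Let $\mathcal F_t$ be generated by all the $X_j$, $\Delta_j$ and $\sigma_j$, and by all the $\sigma_j'$ except those of the short jobs of classes $t,\dots,t_*-1$. We perform $t_*$ rounds, and round $t$ moves only jobs of class $t$. Let $\ell_i^t$ be the load of $i$ before round $t$. We show by induction that, for some $\mathcal F_t$-measurable level $\Lambda_t$,
$$\text{the event }|\ell_i^t-\Lambda_t|>b_t\text{ is rare.} \tag{3.9}$$
For $t=0$ this is (3.8).

In round $t$, machine $i$ is *active* if $|\ell_i^t-\Lambda_t|\le b_t$ and its short jobs of class $t$ have total time at least $2b_t$. Inactivity is rare. An active machine sends these jobs to their second choices, in the order of their indices, and stops as soon as the time removed reaches
$$(1-1/m)(\ell_i^t-\Lambda_t+b_t)\in[0,2b_t].$$
An inactive machine sends nothing.

Let $P_i$ be the time removed from $i$, and let $P_i'$ be the total time of the same jobs on their second machines. Both are $\mathcal F_t$-measurable and $O(b_t)$. They differ by $O(b_t\mu^{-5/12})$, and $P_i$ exceeds its target by $O(z)$. Set
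$$\Lambda_{t+1}=\Lambda_t-b_t+\frac1{m-1}\sum_kP_k'.$$
Given $\mathcal F_t$, the destinations are independent, and each is uniform among the machines other than the sender. So, for active $i$,
$$\mathrm E[\ell_i^{t+1}\mid\mathcal F_t]=\ell_i^t-P_i+\frac1{m-1}\sum_{k\ne i}P_k'=\Lambda_{t+1}+O(z+b_t\mu^{-5/12}).$$
The error is $o(b_{t+1})$, because $b_t\ge1$.

The time received by $i$ is a sum of conditionally independent terms in $[0,Cz]$. Its mean is $O(b_t)$, so its variance is $O(zb_t)$. By Bernstein's inequality, it deviates from its mean by more than $b_{t+1}/2$ with probability at most
$$2\exp\big(-c\,b_{t+1}^2/(zb_t)\big)\le2\exp(-c\mu^{\zeta/2}).$$
This proves (3.9) for $t+1$. Each round increases the sum of the loads by $O(mb_0\mu^{-5/12})=o(m)$.

#### Step 3: End of the proof

Let $\varphi$ be the final schedule. Property (i) holds by construction. By (3.9) and Markov's inequality, for every $K\ge2$, w.h.p. all but $m\mu^{-K}$ machines have a load within $b_{t_*}$ of $\Lambda_{t_*}$. By (3.7), the sum of the loads is w.h.p. at most $m(A+\kappa+\varepsilon/2+o(1))$. Therefore
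$$\Lambda_{t_*}-b_{t_*}\le\frac{A+\kappa+\varepsilon/2+o(1)}{1-\mu^{-2}}.$$
Since $A=O_{\mathrm P}(\mu)$ and $b_{t_*}\to0$, we get $\Lambda_{t_*}+b_{t_*}\le A+\kappa+\varepsilon$ w.h.p. This is (ii). $\square$

## 4. Limit laws and the greedy makespan

### 4.1. Proof of Theorem 1.2

Here $g(x)=x$. Thus $M-\log n\xrightarrow{d}Z$, and $mA$ is a sum of $n$ independent standard exponential variables. In particular $A=\mu+O_{\mathrm P}(\sqrt n/m)$. If $\mu\le2\log n$, then $\sqrt n/m\to0$.

In case (i) we therefore have $A-\log n\to c$ in probability, and Theorem 1.1 gives the limit law. Outside an event of vanishing probability, it also gives $\rho=M$ when $M\ge A+\frac12+\varepsilon$, and $\rho>M$ when $M<A+\frac12-\varepsilon$. As $Z$ has no atom, $\mathrm P(\rho=M)\to\mathrm P(Z>c+\frac12)$.

In cases (ii) and (iii), $\mu-\log n\to\infty$. Then $A-M\to\infty$ in probability, as one sees by considering $\mu\le2\log n$ and $\mu>2\log n$ separately. Theorem 1.1 gives $\rho=A+\frac12+o_{\mathrm P}(1)$. Both claims follow from the central limit theorem for $mA$. $\square$

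### 4.2. Proof of Theorem 1.3

Put $E_n=\max\{\mu,\log m\}$. The hypothesis on $F$ gives $g(x)\le x$. If $\lambda<\infty$, then $\log n\sim\log m$. If $\lambda=\infty$, then $M\le\max_jX_j=o_{\mathrm P}(\mu)$. In both cases Theorem 1.1 and (2.4) show that $\rho/E_n\to1$ in probability.

The upper bound on $\bar\rho$ is an exponential moment estimate, as in [6]. For $0<\theta<1$, a greedy load $\ell$ satisfies $\mathrm Ee^{\theta\ell}\le\exp(\mu\theta/(1-\theta))$. Hence
$$\mathrm P\Big(\bar\rho>\frac{\log m}\theta+\frac\mu{1-\theta}+t\Big)\le e^{-\theta t},\qquad t\ge0. \tag{4.1}$$
Optimizing over $\theta$ gives $\bar\rho/E_n\le\psi(\lambda)+o_{\mathrm P}(1)$. Since $\bar\rho\ge\rho$, this settles convergence in probability for $\lambda\in\{0,\infty\}$.

Let $0<\lambda<\infty$. Fix $0<\lambda'<\lambda$ and $\lambda'<y<\lambda'+\sqrt{\lambda'}$, and put $s=y/\lambda'$. Keep only an independent Poisson number of jobs, with mean $\lambda'm\log m$. W.h.p. this number is at most $n$. The sums $\sum_{j:\sigma_j=i}X_j$ over the retained jobs are then independent across machines.

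By Stirling's formula, a given machine receives exactly $k=\lceil y\log m\rceil$ jobs with probability $m^{-(\lambda'-y+y\log s)+o(1)}$. By Cramér's theorem, $k$ standard exponential variables have a sum of at least $ks$ with probability $m^{-y(s-1-\log s)+o(1)}$. The product of the two is $m^{-(y-\lambda')^2/\lambda'+o(1)}$, which is much larger than $1/m$. So w.h.p. one of the sums is at least $(y^2/\lambda')\log m$.

By (2.1), $\max_j|Y_j/X_j-1|\to0$ in probability. Letting $y\uparrow\lambda'+\sqrt{\lambda'}$ and $\lambda'\uparrow\lambda$, we obtain $\bar\rho\ge((1+\sqrt\lambda)^2-o_{\mathrm P}(1))\log m$, which is the matching lower bound.

Finally, (4.1) with $\theta=1/2$ shows that $\bar\rho/E_n$, and hence $\rho/E_n$, is uniformly integrable. The expectations therefore converge as well. $\square$

## 5. Scope of the method

### 5.1. Algorithms

The proof of the upper bound is constructive. Given $F$ and $\varepsilon$, it uses sorting, a bounded number of passes over the jobs, the closure of Section 3.2 and three bipartite matchings. It therefore gives a randomized polynomial-time algorithm, counting operations on real numbers, that attains the upper bound of Theorem 1.1 w.h.p. Below the threshold this algorithm returns an optimal schedule, and the value $M$ certifies its optimality.

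### 5.2. Other distributions

Some hypothesis on $F$ near $0$ is necessary. If the times are uniform on $[1,2]$ and $n=3m/2$, then $\max\{M,A\}\to3/2$ in the original units. But some machine receives two jobs, so $\rho\ge2$.

### 5.3. Finer fluctuations

In case (ii) of Theorem 1.2 we locate $m\rho$ up to $o(1)$, but we do not identify its fluctuations. We expect them to be Gaussian of order $\sqrt n/m$, like those of the average load. We have not proved this.

## Appendix

### A.1. Proof of Lemma 2.1

Expanding the squares,
$$\sum_i\xi_i^2=\Big(1-\frac1m\Big)\sum_jY_j^2+2\sum_{j<j'}Y_jY_{j'}\Big(\mathbf 1\{\sigma_j=\sigma_{j'}\}-\frac1m\Big).$$
The first term is $n(\gamma+o_{\mathrm P}(1))$, by Chebyshev's inequality. The summands of the second are centered and pairwise uncorrelated, so it has variance $O(n^2/m)=o(n^2)$.

Irregularity is rare. So, by (2.6) and the Cauchy–Schwarz inequality, the expectations of $\xi_i^2\mathbf 1\{i\text{ irregular}\}$ and $V_i\mathbf 1\{i\text{ irregular}\}$ tend to $0$. It follows that
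$$\sum_iu_i\xi_i=\mu v\sum_iu_i^2=m\Big(\frac\gamma v+o_{\mathrm P}(1)\Big),$$
which is the first claim.

In the second sum of the lemma, the irregular indices $i$ contribute at most $4u_*^2m^{-1}\sum_iV_i\mathbf 1\{i\text{ irregular}\}=o_{\mathrm P}(1)$. For regular $i$ we have $V_i\le(1+o(1))\mu v$. The second claim now follows from
$$\sum_{i,k}(u_i-u_k)_+^2=m\sum_iu_i^2-\Big(\sum_iu_i\Big)^2\le m\sum_iu_i^2.\qquad\square$$

### A.2. Proof of Lemma 3.2

If $k$ given lists contain fewer than $(r-2)k$ values, then at least $2k$ of their $rk$ entries repeat an earlier entry of these lists. This has probability at most $2^{rk}(2rk/m)^{2k}$. There are at most $(e\nu m/k)^k$ ways to choose the lists. So (i) fails for a given $k$ with probability at most $(C_0\nu k/m)^k$, where $C_0=4e\cdot5^2\cdot2^5$.

Take $c_*=1/(2C_0)$. For $k\le c_*m/\nu$, the bound is at most $2^{-k}$, and it tends to $0$ for each fixed $k$. By dominated convergence its sum over $k$ tends to $0$, and (i) follows.

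Deleting the unmarked positions from $k'\le k$ of the lists removes at most $(r-3)k'$ values. By (i), at least $k'$ values remain. Hall's theorem gives (ii). $\square$

### A.3. Proof of Lemma 3.3

Call job $j$ *critical* if $x_j^{(5)}>\max_{j'}X_{j'}$. W.h.p. $\max_{j'}X_{j'}\ge0.9\log n$. So, by (2.3) and Markov's inequality, w.h.p. there are at most $n^{1/5}$ critical jobs.

The set of critical jobs depends only on the ordered times, so it is independent of the rankings. Given that it has at most $n^{1/5}$ elements, two critical jobs have the same fastest machine with probability at most $n^{2/5}/m\to0$. Let $Q$ be the set of their fastest machines. The probability that some noncritical job has three of its five fastest machines in $Q$ is at most $Cn(n^{1/5}/m)^3\to0$.

Suppose that neither event occurs, and that the conclusion of Lemma 3.2 holds for the lists of the five fastest machines. Take any set of at most $c_*m/\nu$ jobs. Put its critical jobs on their fastest machines, where they take time at most $M$. Each of its other jobs has at least three machines of its list outside $Q$, and takes time at most $M$ on each of them. By Lemma 3.2(ii), these jobs can be placed on distinct machines outside $Q$. $\square$

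## References

[1] Bender, M. A., Kuszmaul, W., Shi, E. and Silver, R. (2026). History-independent load balancing. arXiv:2602.11953.

[2] Bordenave, C. and Torrisi, G. L. (2010). Load optimization in a planar network. *Ann. Appl. Probab.* **20** 2040–2085.

[3] Chawla, S., Hartline, J. D., Malec, D. and Sivan, B. (2013). Prior-independent mechanisms for scheduling. In *Proc. 45th ACM Symposium on Theory of Computing*. arXiv:1305.0597.

[4] Dyer, M. and Frieze, A. (1992). Probabilistic analysis of the generalised assignment problem. *Math. Programming* **55** 169–181.

[5] Erdős, P. and Rényi, A. (1964). On random matrices. *Publ. Math. Inst. Hungar. Acad. Sci.* **8** 455–461.

[6] Giannakopoulos, Y. and Kyropoulou, M. (2017). The VCG mechanism for Bayesian scheduling. *ACM Trans. Econ. Comput.* **5**. arXiv:1509.07455.

[7] Glazner, N. and Leshem, A. (2026). Asymptotic max-min fair allocation with random utilities. arXiv:2609.19319.

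[8] Lenstra, J. K., Shmoys, D. B. and Tardos, É. (1990). Approximation algorithms for scheduling unrelated parallel machines. *Math. Programming* **46** 259–271.

[9] Łuczak, T. (1991). A note on the sharp concentration of the chromatic number of random graphs. *Combinatorica* **11** 295–297.

[10] Piersma, N. and Romeijn, H. E. (1996). Parallel machine scheduling: A probabilistic analysis. *Naval Res. Logist.* **43** 897–916.

[11] Rödl, V., Ruciński, A. and Szemerédi, E. (2006). A Dirac-type theorem for 3-uniform hypergraphs. *Combin. Probab. Comput.* **15** 229–251.
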